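# Local cohomology of CR manifolds and a characterization of removable singularities in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the usual hypothesis on CR orbits, we give a necessary and sufficient cohomological condition for a closed subset of a generic manifold of any codimension to be wedge-removable. Nothing is assumed about the Levi form or the size of the set. In particular, Stein compacts are removable as soon as the CR dimension is at least two.

**Cohomologie locale des variétés CR et caractérisation des singularités éliminables en codimension quelconque**

**Résumé.** Nous caractérisons par la cohomologie de Dolbeault les fermés $\mathcal W$-éliminables d'une variété générique de codimension quelconque.

**Version française abrégée.** Considérons une sous-variété générique $M$, fermée, orientée, globalement minimale et de codimension $n$ dans un ouvert pseudoconvexe $X\subset\mathbb C^{m+n}$. Un fermé $\Phi\subset M$ de complémentaire globalement minimal est $\mathcal W$-éliminable si et seulement si la restriction $H^{0,n}(X\setminus\Phi)\to H^{0,n}(X\setminus M)$ est injective (théorème 1). Le point essentiel est que $H^n_M(X,\mathcal O)$ s'identifie aux fonctions holomorphes dans un wedge attaché à $M$ (théorème 2). Pour $m\ge2$, les compacts de Stein et les fermés de dimension topologique au plus $m-2$ sont donc éliminables (théorème 3). Les théorèmes 4 et 5 étendent des résultats de Stout et de Lupacciolu à la codimension supérieure.

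## 1. Statements

Throughout, $X\subset\mathbb C^N$ is open and $M$ is a closed, oriented, generic submanifold of $X$ of class $\mathcal C^{2,\alpha}$, $0<\alpha<1$. Its CR dimension is $m\ge1$, its codimension is $n\ge1$, and $N=m+n$. We denote by $\Phi$ a proper closed subset of $M$, and write $K$ when it is compact. An open subset of $M$ is *globally minimal* if any two of its points are joined in it by a piecewise smooth curve tangent to $T^cM$.

Fix a tubular neighbourhood of $M$, fibred by balls in the normal spaces. A *wedge attached* to an open set $U\subset M$ is an open subset $W$ of this neighbourhood, lying over $U$, whose fibres $W_q$, $q\in U$, are nonempty, connected, and stable under $v\mapsto tv$ for $0<t\le1$. A fibre may contain $0$.

**Definition 1.** $\Phi$ is *$\mathcal W$-removable* if every wedge $W_0$ attached to $M\setminus\Phi$ is contained in a wedge $W$ attached to $M$ to which all functions holomorphic in $W_0$ extend.

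This is the notion studied by Merker and Porten [15]. The wedges constructed below have convex cones of directions $\mathbb R_+W_q$, so they contain local wedges along a continuous normal field, as in [15].

In higher codimension, the method of analytic discs gives sufficient conditions for sets of zero $(\dim M-2)$-dimensional measure [17] and for subsets of submanifolds [15], [16], [18]. There are also Hartogs-type theorems on 1-concave manifolds [11]. Necessary and sufficient conditions are known for a strongly pseudoconvex boundary $\partial D$. For $N=2$, Stout [20] showed that removability is equivalent to $\mathcal O(\overline D)$-convexity. For $N\ge3$, Lupacciolu [13] showed that it is equivalent to the vanishing of a Dolbeault group of the complement (see also [2]). In [18, §1] the general characterization problem is described as out of reach, even for hypersurfaces. Theorem 1 gives an answer of Lupacciolu's type in every codimension.

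For a locally closed set $Z\subset\mathbb C^N$, let $H^j_Z$ be the cohomology of $\mathcal O$ with supports in $Z$, computed in any open set in which $Z$ is closed.

**Theorem 1.** *Let $M$ be globally minimal. If the natural map*
$$H^{n+1}_\Phi\longrightarrow H^{n+1}_M \tag{1}$$
*is injective, then $\Phi$ is $\mathcal W$-removable. The converse holds if the components of $M\setminus\Phi$ are globally minimal.*

For pseudoconvex $X$ one has $H^{n+1}_Z=H^{0,n}(X\setminus Z)$ for every closed $Z\subset X$. The condition then reads: *every $\bar\partial$-closed $(0,n)$-form on $X\setminus\Phi$ which is exact on $X\setminus M$ is exact on $X\setminus\Phi$.* If $M$ is minimal at every point, for instance of finite type, the hypothesis on $M\setminus\Phi$ is automatic.

Theorem 1 rests on the following description of a local cohomology group.

**Theorem 2.** *If $M$ is globally minimal, there is a wedge $W$ attached to $M$ such that the boundary value map $b:\mathcal O(W)\to H^n_M$ is bijective.*

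The map $b$ is defined in Step 2. Elements of $H^n_M$ are the CR hyperfunctions, whose local theory on smooth manifolds is due to Cordaro and Treves [4]. At a minimal point of a smooth $M$, the local form of Theorem 2 is close to what Cordaro's representation theorem [3] and Tumanov's theorem [22] give together, and we claim no novelty for that case.

By Theorem 1, the condition $H^{n+1}_\Phi=0$, which does not involve $M$, implies removability. It applies to sets of arbitrary size. Recall that a *Stein compact* is a compact set with a basis of pseudoconvex neighbourhoods.

**Theorem 3.** *Let $M$ be globally minimal and $m\ge2$. The following subsets of $M$ are $\mathcal W$-removable:*

(i) *every Stein compact, in particular every polynomially or rationally convex compact set;*

(ii) *every compact set admitting a continuous map, whose fibres are Stein compacts, to a compact metric space of topological dimension at most $m-2$;*

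(iii) *every closed set of topological dimension at most $m-2$.*

*The bound in* (ii) *is optimal for all $m\ge2$ and $n\ge1$.*

For example, when $m\ge2$ all Cantor sets in $M$ are removable, including those of positive volume. In CR dimension one we obtain:

**Theorem 4.** *Let $M$ be compact and globally minimal, with $m=1$. A Stein compact $K\subset M$ is $\mathcal W$-removable if the functions holomorphic near $M$ are dense in $\mathcal O(K)$. This holds in particular if $K$ is polynomially convex.*

For boundaries of domains, results like Theorems 3 and 4 go back to Lupacciolu and Stout; see [2], [12], [13], [20]. In every codimension there are manifolds on which the condition $H^{n+1}_\Phi=0$ is also necessary.

**Theorem 5.** *Let $M=\partial D_1\times\dots\times\partial D_n$, where the $D_j\Subset\mathbb C^{N_j}$ are strongly pseudoconvex domains of class $\mathcal C^{2,\alpha}$ and $N_j\ge3$. Then $K$ is $\mathcal W$-removable if and only if $H^{0,n}(\mathbb C^N\setminus K)=0$.*

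*Remark.* If $M\setminus\Phi$ is globally minimal, its continuous CR functions extend to an attached wedge, so the removability statements apply to them. We do not claim a characterization of $L^1$-removability.

## 2. Proofs

No analytic disc is moved near the singularity. We regard a function on $W_0$ as a class in $H^n_{M\setminus\Phi}$, continue this class across $\Phi$ by an exact sequence, and turn it back into a function. The work lies in this last operation. We adapt the representation of hyperfunctions by harmonic functions ([7, §9.1]). We then correct this representation along a path by solving a $\bar\partial$-equation, so that the extension theorem for continuous CR functions applies. The boundary value map is that of Sato's theory [10], written with pairs of forms as in [6].

**Coordinates.** Fix $p\in M$ and put $\varepsilon=10^{-4}/n$. After a complex affine change of coordinates, including a dilation, $p=0$ and $\zeta=(z,w)\in\mathbb C^m\times\mathbb C^n$, $w=x+iy$. Moreover $M$ is given by
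$$\rho:=y-h(z,x)=0,\qquad h(0)=0,\quad dh(0)=0,\quad |dh|\le\varepsilon,$$
in $\Omega_5\subset X$, where $\Omega_r=\{|z|<r,\ |x|<r,\ |\rho|<r\}$. Put $V_r=M\cap\Omega_r$. We may assume that $V_5$ lies in any prescribed neighbourhood of $p$. With $w^2=\sum w_j^2$, we have
$$\operatorname{Re}(w-\omega)^2\ \ge\ \tfrac12|\operatorname{Re}(w-\omega)|^2-2|\rho(z,w)-\rho(z,\omega)|^2. \tag{2}$$
A *local wedge* at $p$ is a set $\mathcal W=\Omega_r\cap\{\rho\in\Gamma\}$, where $\Gamma\subset\mathbb R^n$ is a nonempty open convex cone, possibly $\mathbb R^n$. Its *edge* is $V_r$ and its *directions* are the elements of $\Gamma$.

We use three classical results.

**(A)** (Martineau–Harvey, with parameters; [5], [9, Ch. II].) If $D\subset\mathbb C^k$ is open and pseudoconvex and $L\subset\mathbb C^l$ is a Stein compact, then $H^j_{D\times L}=0$ for $j\ne l$. Integration over the fibres identifies $H^l_{D\times L}$ with the space of holomorphic maps $D\to\mathcal O(L)'$.

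**(B)** (Trépreau, Tumanov, Jöricke, Merker; [21], [22], [8], [14], and [19, V, Theorem 4.12].) At each point of a globally minimal generic $\mathcal C^{2,\alpha}$ manifold there is a local wedge to which all continuous CR functions on the manifold extend holomorphically.

**(C)** (Edge of the wedge; [1], [19, V].) Given two local wedges at $p$ with edge $V_r$ and with directions $\eta_1,\eta_2$, there is a third with direction $\eta_1+\eta_2$ such that every continuous CR function on $V_r$ which extends to the first two extends to the third.

In (B) and (C), extensions are continuous up to the edge, and they are unique. By the closed graph theorem they depend continuously on the data, so holomorphic families extend to holomorphic families.

### Step 1: cohomology with supports

For $Z'$ closed in $Z$ there is an exact sequence
$$\cdots\to H^j_{Z'}\to H^j_Z\to H^j_{Z\setminus Z'}\to H^{j+1}_{Z'}\to\cdots. \tag{3}$$
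Let $Z$ be closed in an open set $\Omega$. A class in $H^j_Z$ is represented by a *pair* $(\varphi,\sigma)$ of smooth forms, where $\varphi$ is a $\bar\partial$-closed $(0,j)$-form on $\Omega$ and $\bar\partial\sigma=\varphi$ on $\Omega\setminus Z$. The trivial pairs are $(\bar\partial a,\,a-\bar\partial a')$, with $a$ defined on $\Omega$ and $a'$ on $\Omega\setminus Z$.

If $\psi=1$ near $Z$, the pair $(\varphi-\bar\partial((1-\psi)\sigma),\,\psi\sigma)$ represents the same class. So pairs can be supported as close to $Z$ as we wish. If two cohomologous pairs are supported in a closed set $Z_1\supset Z$ and $\psi=1$ near $Z_1$, then
$$\varphi-\varphi'=\bar\partial(\psi a+\bar\partial\psi\wedge a'). \tag{4}$$

Let $Z(\delta)$ be closed sets decreasing to $Z$ as $\delta\to0$, each a neighbourhood of the smaller ones. Milnor's exact sequence
$$0\to{\varprojlim}^1H^{j-1}_{Z(\delta)}\to H^j_Z\to\varprojlim H^j_{Z(\delta)}\to0$$
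gives the following principle.

$(*)$ *Suppose that for each $\delta$ there is $\delta'$ such that every closed form of degree $<j$ supported in $Z(\delta')$ has a primitive supported in $Z(\delta)$. Then $H^i_Z=0$ for $i<j$, and a class in $H^j_Z$ is zero if its image in each $H^j_{Z(\delta)}$ is zero.*

In degree $0$, having a primitive means being zero.

Let $D\subset\mathbb C^m$ be a ball, and let $Z$ be the part over $D$ of a compact set $Z^*\subset\overline D\times\mathbb C^n$. The *moments* of a class $(\varphi,\sigma)\in H^n_Z$ are
$$\mu_z(g)=\int_{\{z\}\times\mathbb C^n}\varphi\wedge g\,dw,\qquad g\in\mathcal O(\mathbb C^n),\quad dw=dw_1\wedge\dots\wedge dw_n,$$
where $\varphi$ is taken with bounded support. They depend only on the class and are holomorphic in $z$.

**Lemma 1.** *If the fibres of $Z^*$ are polynomially convex, then $H^j_Z=0$ for $j<n$, and a class in $H^n_Z$ with zero moments is zero.*

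*Proof.* Let $Z(\delta)$ be the part over $D$ of the closed $\delta$-neighbourhood of $Z^*$. Fix $\delta$ and $z_0\in\overline D$. Choose polynomially convex compact neighbourhoods $L\Subset L'$ of $Z^*_{z_0}$ such that $Z(\delta')_z\subset L$ and $L'\subset Z(\delta)_z$ for $z$ near $z_0$ and $\delta'$ small.

By (A), a closed $(0,k)$-form on $\mathbb C^n$ supported in $L$ has a primitive supported in $L'$, provided that $k<n$, or that $k=n$ and its moments vanish. Smooth families lift through surjections of Fréchet spaces, so the primitive can be taken smooth in $z$. With a partition of unity in $z$, we obtain $\delta'$ for which such fibrewise equations, with data supported in $Z(\delta')$, have solutions supported in $Z(\delta)$.

Now let $\varphi$ be closed, of degree $j\le n$, supported very near $Z$, with zero moments if $j=n$. Its component of highest degree in $d\bar w$ is $\bar\partial_w$-closed. Subtracting $\bar\partial$ of a fibrewise primitive lowers this degree. After at most $n+1$ steps we have a primitive of $\varphi$ supported in a prescribed $Z(\delta)$. Apply $(*)$. $\square$

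Write $M_z=\{w:\rho(z,w)=0\}$. Given $w_0$ with $|\operatorname{Re}w_0|<5$, let $a\in M_z$ have the same real part. By (2), the function $g=\exp(-(w-a)^2)$ satisfies
$$|g|<1\ \text{ on } M_z\setminus\{a\},\qquad g(a)=1,\qquad |g(w_0)|=\exp|\rho(z,w_0)|^2. \tag{5}$$
Hence the compact subsets of $M_z$ are polynomially convex.

**Lemma 2.** *The presheaf $U\mapsto H^n_U$ is a sheaf on $M$.*

*Proof.* Apply Lemma 1 to $Z=M\cap\{|z|<r,|x|\le r\}$ and to $Z'=Z\cap\{|x|=r\}$. The map $H^n_{Z'}\to H^n_Z$ preserves moments, so it is injective. By (3), $H^j_{V_r}=0$ for $j<n$. Thus the local cohomology sheaves of $\mathcal O$ along $M$ vanish in degrees below $n$, and $H^n_U$ is the space of sections over $U$ of the $n$-th one. $\square$

### Step 2: moments of a germ, and boundary values

For $c>0$ consider the polynomially convex set
$$L_c=\{|w|\le10,\ \operatorname{Re}w^2\ge c^2\}.$$
For two families of analytic functionals, write $\mu\sim\nu$ if there are $c,C>0$ such that
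$$|\mu_z(g)-\nu_z(g)|\le C\sup_{L_c}|g|\qquad(|z|\le c,\ g\in\mathcal O(\mathbb C^n)).$$
In Steps 2–4, *the radii, neighbourhoods and wedges that we produce depend only on those that are given*. Only multiplicative constants such as $C$ depend on the particular classes or functions.

Let $u\in H^n_{V_r}$, $r\le1$. Represent $u$ by a pair $(\varphi,\sigma)$ on $\Omega_r$ supported in $\{|\rho|\le\varepsilon r\}$. Let $\chi(x)$ have compact support in $\{|x|<r\}$ and equal $1$ for $|x|\le3r/4$. Put $D=\{|z|<r\}$ and
$$J_r=\{|x|\le2r,\ |y|\le5\varepsilon r,\ \operatorname{Re}w^2\ge r^2/4\}\subset L_{r/2}.$$
The closed $(0,n+1)$-form $\bar\partial\chi\wedge\varphi$ is supported in
$$D\times\{|x|\le r,\ |y|\le3\varepsilon r,\ \operatorname{Re}w^2\ge r^2/2\}.$$
By (A) and (4), it equals $\bar\partial\xi$ with $\xi$ supported in $D\times J_r$. The pair $(\chi\varphi-\xi,\chi\sigma)$ defines a class $\tilde u$ on $D\times\mathbb C^n$, equal to $u$ near $0$, with support in the set whose fibres are
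$$Z_z=(M_z\cap\{|x|\le r\})\cup J_r.$$
We call the moments $\mu$ of $\tilde u$ the *moments of $u$*.

We have $\mu_z(g)\sim\int\chi\varphi\wedge g\,dw$, and up to $\sim$ this depends only on the germ of $u$ at $0$. Indeed, by (4) and Stokes' formula, a change of pair produces an integral over a part of $\operatorname{supp}d\chi$ close to $M$. Once $\varphi$ is supported in $\{|\rho|\le\varepsilon r'\}$, passing to a radius $r'<r$ only changes $\chi$. For $|z|<r'$, all these error terms are supported in $L_{r'/2}$.

**Lemma 3.** *The class $u$ vanishes near $0$ if and only if $\mu\sim0$.*

*Proof.* One direction has just been shown. Suppose $\mu\sim0$, with constant $c\le r/2$, and put $D'=\{|z|<c\}$. By (A), $\mu$ is also the family of moments of a class $u'\in H^n_{D'\times L_c}$.

Let $\widehat Z$ be the set over $D'$ whose fibres are the polynomial hulls of $Z_z\cup L_c$. Hulls vary upper semicontinuously, so Lemma 1 applies and gives $\tilde u=u'$ in $H^n_{\widehat Z}$.

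If $|z|,|w_0|\le c^2/100$, the function $g$ of (5) also satisfies $|g|<1$ on $L_c$. Hence $\widehat Z$ coincides with $M$ near $0$. There $\tilde u=u$ and $u'=0$. $\square$

Let $\mathcal W=\Omega_r\cap\{\rho\in\Gamma\}$. The Thom class of $V_r$ in $\Omega_r$ is represented by a pair $(\theta,\theta')$ supported in $\mathcal W$, where $\theta$ is a closed $n$-form and $d\theta'=\theta$ off $M$. Such a pair is unique up to coboundaries supported in $\mathcal W$. In the coordinates $(z,x,\rho)$, these two facts amount to the isomorphism $H^n_c(\Gamma)\simeq H^n_c(\mathbb R^n)$.

**Definition 2.** The *boundary value* $b(F)\in H^n_{V_r}$ of $F\in\mathcal O(\mathcal W)$ is the class of $(F\theta^{0,n},F\theta'^{\,0,n-1})$.

By uniqueness of the Thom pair, $b$ does not depend on the coordinates and commutes with shrinking the wedge.

Now let $W$ be attached to $U$ and let $F\in\mathcal O(W)$. Each $v\in W_p$ is a direction of a local wedge contained in $W$. The germ of $b(F)$ at $p$ is locally constant in $v$, hence independent of $v$ because $W_p$ is connected. By Lemma 2, these germs define $b(F)\in H^n_U$.

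**Lemma 4.** *Let $\mu$ be the moments of $b(F)$, $F\in\mathcal O(\mathcal W)$. For $v\in\Gamma$ with $|v|\le\varepsilon r$, put $S_z(v)=\{w:|x|\le r/2,\ \rho(z,w)=v\}$. Then, with $c=r/3$,*
$$\mu_z(g)\sim\int_{S_z(v)}Fg\,dw. \tag{6}$$
*If $b(F)$ vanishes near $0$, then $F=0$.*

Here a sign, which depends only on the orientation of $M$, is absorbed in the orientation of the fibres $\mathbb C^n$.

*Proof.* Take the Thom pair supported in $\{|\rho|\le\varepsilon r\}$. On a fibre $\mathcal W_z$ the form $\beta=Fg\,dw$ is closed. Contracting the variable $\rho$ linearly to $v$ gives $\beta=\pi^*\beta+d\beta'$, where $\pi(x,\rho)=(x,v)$. Here $\beta'(x,\rho)$ is bounded by a multiple of the supremum of $|Fg|$ on the segment from $(x,v)$ to $(x,\rho)$. Since $\theta$ has integral $1$ in $\rho$,
$$\int\chi\,\theta\wedge\beta=\int_{\rho=v}\chi\beta\ \pm\int d\chi\wedge\theta\wedge\beta'.$$
This proves (6).

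If $b(F)=0$ near $0$, the right side of (6) is $\sim0$, with a constant $c$ independent of $v$. Take $z$, $v$ and $a\in S_z(v)$ small, and $g=(\pi t)^{-n/2}\exp(-(w-a)^2/t)$. As $t\to0$, $g\to0$ uniformly on $L_c$, while the integral tends to $F(z,a)$ by the usual Gaussian approximation, which (2) justifies. So $F$ vanishes on an open set. $\square$

### Step 3: the Poisson transform

Let $u\in H^n_{V_1}$, and define $\mu$ and $Z_z$ with $r=1$. The Poisson kernel of the half-space,
$$k(w,\tau)=c_n\,\tau\,(w^2+\tau^2)^{-(n+1)/2},$$
is holomorphic on $\{\operatorname{Re}(w^2+\tau^2)>0\}$. By Runge's theorem it is a locally uniform limit of polynomials there. Therefore
$$P(z,w,\tau)=\mu_z\big(k(w-\cdot\,,\tau)\big)$$
is unambiguously defined and holomorphic near every point $(z_0,w_0,\tau_0)$ with the following property: for $z$ near $z_0$, $|\mu_z(g)|\le C\sup_L|g|$, where $L$ is a compact subset of $\{\omega:\operatorname{Re}((w_0-\omega)^2+\tau_0^2)>0\}$. It satisfies
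$$(\partial_\tau^2+\Delta)P=0,\qquad \Delta=\textstyle\sum\partial_{w_j}^2. \tag{7}$$
Put $\Sigma_\delta=\{0<|\tau|<\delta,\ |\arg\tau|<\pi/8\}$. By (2), the domain of $P$ contains
$$\mathcal D=\{(\zeta,\tau)\in\Omega_{1/4}\times\Sigma_{1/8}:\ |\rho(\zeta)|<|\tau|/2\}.$$

**Proposition 1.** *Let $\mathcal W=\Omega_r\cap\{\rho\in\Gamma\}$, $r\le1/4$, and $\delta\le1/8$. If $P$ continues holomorphically from $\mathcal D\cap(\mathcal W\times\Sigma_\delta)$ to $\mathcal W\times\Sigma_\delta$, then $u=b(F)$ near $0$ for some $F\in\mathcal O(\mathcal W)$.*

*Proof.* Cauchy's inequalities give
$$|\Delta^jg(w)|\le(2j)!\,(n/R)^{2j}\sup_{B(w,R)}|g|. \tag{8}$$
The continuation of $P$ satisfies (7). By (8), its Taylor series in $\tau$ about $\tau_1\in(0,\delta)$ has a radius of convergence bounded below, locally uniformly on $\mathcal W$ and independently of $\tau_1$. So $P$ continues to a neighbourhood of $\mathcal W\times[0,\delta)$. Put $F=P(\cdot,0)$. By Lemmas 3 and 4, applied to $u-b(F)$, it suffices to prove (6) for the moments of $u$ and for one $v$.

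For entire $g$, let
$$G(w,\tau)=\sum_{j\ge0}\frac{(-1)^j\tau^{2j+1}}{(2j+1)!}\,\Delta^jg(w).$$
This is the solution of (7) with $G=0$ and $\partial_\tau G=g$ on $\{\tau=0\}$. Let $\Lambda(P,G)$ be the contraction of $d\tau\wedge dw$ with $P\nabla G-G\nabla P$, where $\nabla$ is the holomorphic gradient in $(\tau,w)$. This $n$-form is closed, and it restricts to $Pg\,dw$ on $\{\tau=0\}$.

Fix $0<\tau_0<\min(\delta,\varepsilon r)$. Choose a smooth function $t(x)$ on $\{|x|\le4\}$ with $0\le t\le100\varepsilon$, positive for $|x|\le3$, such that
$$t=\tau_0\ \text{ for }|x|\le\tfrac14,\qquad t=100\varepsilon\ \text{ for }\tfrac13\le|x|\le3,\qquad t=0\ \text{ near }|x|=4.$$
Consider the chain $C_z=\{(w,t(x)):w\in M_z,\ |x|\le4\}$. We have $\operatorname{Re}((w-\omega)^2+\tau^2)>0$ for $(w,\tau)\in C_z$ and $\omega\in Z_z$. For $\omega\in M_z$ this follows from (2). For $\omega\in J_1$, we have $|\operatorname{Im}(w-\omega)|\le10\varepsilon$, and either $\tau=100\varepsilon$ or $|\operatorname{Re}(w-\omega)|\ge1/6$.

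We claim that, for $\omega$ near $Z_z$,
$$g(\omega)=\int_{C_z}\Lambda\big(k(\cdot-\omega,\cdot),G\big).$$
If $h=0$ and $\omega$ is real, this is Green's formula for the Poisson kernel. In general, multiply $h$ and $\operatorname{Im}\omega$ by $\lambda\in[0,1]$. The positivity above persists, and the boundary of the chain stays in $\{\tau=0\}$, where the integrand vanishes. The claim follows from Stokes' formula and analytic continuation in $\omega$. Applying $\mu_z$ gives
$$\mu_z(g)=\int_{C_z}\Lambda(P,G). \tag{9}$$

Take $v\in\Gamma$ with $|v|<\tau_0/2$, and let $|z|\le r/3$. We deform $C_z$ twice, without changing (9).

First, replace $w$ by $w+i\chi_1(x)v$, where $0\le\chi_1\le1$ is supported in $\{|x|<r\}$ and equals $1$ for $|x|\le3r/4$. The points that move stay in $\mathcal D$.

Second, replace $\tau$ by $(1-\chi_2(x))\tau$, where $0\le\chi_2\le1$ is supported in $\{|x|<3r/4\}$ and equals $1$ for $|x|\le r/2$. The points that move stay in $\mathcal W\times[0,\delta)$, where we use the continuation of $P$.

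The part of the new chain over $\{|x|\le r/2\}$ contributes exactly $\int_{S_z(v)}Fg\,dw$. On the rest we have
$$|x|\ge r/2,\qquad |y|\le5\varepsilon|x|,\qquad 0\le\tau\le|x|/(25n).$$
There $B(w,|x|/10)\subset L_{r/3}$. By (8), $G$ and $\nabla G$ are bounded by $C\sup_{L_{r/3}}|g|$. By compactness, $P$ and $\nabla P$ are bounded on these chains, uniformly for $|z|\le r/3$. This proves (6). $\square$

**Proposition 2.** *Suppose that, near $p$, $u$ is a boundary value from each of two local wedges with directions $\eta_1$ and $\eta_2$. Then, near $p$, it is a boundary value from a local wedge with direction $\eta_1+\eta_2$.*

*Proof.* By (6), $|\mu_z(g)|$ is bounded by a multiple of the supremum of $|g|$ on $S_z(v)\cup L_c$. This holds for every small direction $v$ of either wedge, with $c$ independent of $v$.

For a small point $\zeta$ of either wedge, take $v=\rho(\zeta)$. By (2), $P$ is defined at $(\zeta,\tau)$ for all $\tau$ in a fixed sector $\Sigma_\delta$. It is also defined on $\mathcal D$. So the functions $P(\cdot,\tau)|_M$ form a holomorphic family of CR functions which extend, continuously up to the edge, to fixed truncations of both wedges. By (C), $P$ continues to $\mathcal W\times\Sigma_\delta$ for a local wedge $\mathcal W$ with direction $\eta_1+\eta_2$. Apply Proposition 1. $\square$

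### Step 4: use of global minimality

**Proposition 3.** *Let $U\subset M$ be globally minimal and $p\in U$. There is a local wedge $\mathcal W$ at $p$ such that every $u\in H^n_U$ restricts on the edge of $\mathcal W$ to $b(F)$, with $F\in\mathcal O(\mathcal W)$.*

*Proof.* Choose the coordinates at $p$ so that $V_5\subset U$.

*a) A path.* By Sussmann's orbit theorem ([19, III]), there are sections $Y_1,\dots,Y_l$ of $T^cU$ and a point $q\in U$ such that
$$t\mapsto\exp(t_lY_l)\circ\dots\circ\exp(t_1Y_1)(q)$$
is a submersion at some $t^*$, with value $p$. Let $\gamma_t:[0,1]\to U$ be the corresponding broken paths, and put $\gamma=\gamma_{t^*}$.

Let $Y$ be any neighbourhood of the graph $\{(\gamma(s),s):0\le s\le1\}$ in $\mathbb C^N\times\mathbb C$. The graphs of the $\gamma_t$ are complex tangential in $M\times\mathbb C$, and they lie in $Y$ for $t$ near $t^*$. The factor $\mathbb C$ is complex tangential too. Hence *the CR orbit of $(p,1)$ in $(M\times\mathbb C)\cap Y$ is open.*

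The graph has a basis of pseudoconvex neighbourhoods. Indeed, take the sets $\{|\zeta-\tilde\gamma(s)|<\delta\}$, with $\tilde\gamma$ a polynomial close to $\gamma$ and $s$ in a thin rectangle around $[0,1]$.

*b) A moving slice.* Choose complex linear maps $A_0(s):\mathbb C^n\to\mathbb C^N$, continuous in $s\in[0,1]$, such that $A_0(s)\mathbb R^n$ is a complement of $T^c_{\gamma(s)}M$ in $T_{\gamma(s)}M$, and $A_0(1)\omega=(0,\omega)$. Then $A_0(s)\omega$ is tangent to $M$ only for real $\omega$.

Approximate $A_0$ by a polynomial $A$ with $A(1)=A_0(1)$, so closely that $A(s)\omega\notin T_{\gamma(s)}M$ whenever $\omega\neq0$ and $|\operatorname{Im}\omega|\ge\frac12|\operatorname{Re}\omega|$. Put $\Psi(\zeta,s,\omega)=\zeta+A(s)\omega$. Limits of short chords of $M$ are tangent to $M$. So by compactness there are $a>0$ and $r\in(0,1)$ such that, for $(\zeta,s)$ near the graph,
$$\operatorname{dist}(\zeta,M)+\operatorname{dist}(\Psi,M)\ge a|\omega|\quad\text{if }|\omega|\le r,\ |\operatorname{Im}\omega|\ge\tfrac12|\operatorname{Re}\omega|. \tag{10}$$
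Fix a pseudoconvex $Y$ on which (10) holds and $\operatorname{dist}(\zeta,M)<ar/8$. We take $r$ and $Y$ so small that $\Psi$ has values in $X'=X\setminus(M\setminus U)$. None of these choices depends on $u$.

*c) A transform along the path.* Represent $u$ by a pair $(\varphi,\sigma)$ on $X'$ supported within distance $ar/8$ of $M$ and, in $\Omega_1$, within $\{|\rho|\le\varepsilon r\}$. Let $\chi_0(\omega)$ be supported in $\{|\omega|<r\}$ and equal $1$ for $|\omega|\le r/2$. For $(\zeta,s)\in Y$ and $\tau\in\Sigma_{r/4}$ with $\operatorname{dist}(\zeta,M)<a|\tau|/2$, put
$$Q(\zeta,s,\tau)=\int_{\mathbb C^n}\Big(\chi_0\Psi^*\varphi-\bar\partial\big(\chi_0\Psi^*((1-\psi)\sigma)\big)\Big)\wedge k(\omega,\tau)\,d\omega,$$
where $\psi=1$ near $M$ and $\psi$ is supported sufficiently close to $M$.

To see that this makes sense, note that the form in parentheses is supported in the union of two sets.

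- The first is $\operatorname{supp}d\chi_0\cap\Psi^{-1}(\operatorname{supp}(\varphi,\sigma))$. There (10) forces $|\operatorname{Im}\omega|<\frac12|\operatorname{Re}\omega|$. So $\operatorname{Re}\omega^2\ge3r^2/20$, and $k$ is holomorphic for all $|\tau|<r/4$.
- The second is arbitrarily close to $\operatorname{supp}\chi_0\cap\Psi^{-1}(M)$. On this last set, (10) gives $\operatorname{Re}\omega^2\ge0$ or $|\omega|<|\tau|/2$, so $\operatorname{Re}(\omega^2+\tau^2)>0$.

By Stokes' formula, $Q$ does not depend on $\psi$, and
$$\bar\partial Q=\pm\int_{\mathbb C^n}\bar\partial\chi_0\wedge\Psi^*\varphi\wedge k\,d\omega .$$
The right side involves only the first set. It is therefore a smooth closed $(0,1)$-form on the whole pseudoconvex set $Y\times\{|\tau|<r/4\}$, and it has no $d\bar\tau$ component. Write it as $\bar\partial e$. Then $e$ is smooth, $e$ is holomorphic in $\tau$, and $R=Q-e$ is holomorphic.

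The functions $R(\cdot,\cdot,\tau)$, $\tau\in\Sigma_{r/4}$, restrict to a holomorphic family of CR functions on $(M\times\mathbb C)\cap Y$. Apply (B) to the open orbit of $(p,1)$ and restrict to $s=1$. We find that $R(\cdot,1,\cdot)$ continues to $\mathcal W\times\Sigma_{r/4}$, for a local wedge $\mathcal W$ at $p$ independent of $u$.

*d) Comparison with $P$.* Construct $\chi$, $\xi$ and $P$ from the same pair, at radius $1$. Subtracting an exact form does not change moments, so
$$P=\int_{\{z\}\times\mathbb C^n}\big(\chi\varphi-\xi-\bar\partial(\chi(1-\psi)\sigma)\big)\wedge k(w-\omega,\tau)\,d\omega .$$
At $s=1$, $Q$ is given by the same formula with $\xi$ omitted and with $\chi$ replaced by $\chi_w(\omega)=\chi_0(\omega-w)$.

For small $\zeta$, the forms $(\chi-\chi_w)\varphi$, $(\chi-\chi_w)\sigma$ and $\xi$ are supported in $L_{r/4}$. There $k(w-\cdot,\tau)$ is holomorphic for all small $w$ and $\tau$. By Stokes' formula,
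$$P-R|_{s=1}=\int\big((\chi-\chi_w)\varphi-\xi\big)\wedge k(w-\omega,\tau)\,d\omega+e|_{s=1}.$$
The right side is smooth on a fixed set $\{|\zeta|<\delta,\ |\tau|<\delta\}$ and holomorphic in $\tau$. For each small $\zeta$, its derivatives in $\bar\zeta$ vanish for an open set of $\tau$, where the left side is defined and holomorphic. They therefore vanish for all $\tau$.

So $P-R|_{s=1}$ is holomorphic in a fixed full neighbourhood of $(0,0)$. After shrinking $\mathcal W$ and $\delta$, $P$ continues to $\mathcal W\times\Sigma_\delta$. Proposition 1 and a last shrinking of $\mathcal W$ finish the proof. $\square$

### Step 5: removal of the singularity

**Proposition 4.** *Let the components of $U\subset M$ be globally minimal, and let $\mathcal E\subset H^n_U$. Let $W(\mathcal E)$ be the union of all wedges $W'$, attached to open sets $U'\subset U$, such that $u|_{U'}\in b(\mathcal O(W'))$ for every $u\in\mathcal E$. Then $W(\mathcal E)$ is a wedge attached to $U$, and each $u\in\mathcal E$ equals $b(F)$ for a unique $F\in\mathcal O(W(\mathcal E))$.*

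*Proof.* The set $W=W(\mathcal E)$ is open and stable under contraction of the fibres. By Proposition 3 its fibres are nonempty. By Proposition 2, whose conclusion is uniform in $u$, the cones $\mathbb R_+W_p$ are convex. Distinct components of $W_p$ would generate disjoint open cones, so $W_p$ is connected.

Suppose that two wedges of the union meet at $p+v$. Then they share a local wedge with direction $v$. By Lemma 4, the two functions representing $u$ agree on it. By continuation along the segment $p+(0,1]v$, they agree at $p+v$. These functions therefore glue to a unique $F\in\mathcal O(W)$, and $b(F)=u$ by Lemma 2. $\square$

*Proof of Theorem 2.* Take $U=M$ and $\mathcal E=H^n_M$. $\square$

*Proof of Theorem 1.* By (3), the map (1) is injective if and only if the restriction $H^n_M\to H^n_{M\setminus\Phi}$ is onto.

Assume that it is onto, and let $W_0$ be attached to $M\setminus\Phi$. Let $\mathcal E$ consist of the classes in $H^n_M$ whose restriction belongs to $b(\mathcal O(W_0))$. Then $W=W(\mathcal E)$ is attached to $M$ and contains $W_0$. For $f\in\mathcal O(W_0)$, the class $b(f)$ extends to a class $u\in\mathcal E$, and $u=b(F)$ with $F\in\mathcal O(W)$. By Lemma 4, $F=f$ on $W_0$.

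Conversely, let the components of $M\setminus\Phi$ be globally minimal, and put $W_0=W(H^n_{M\setminus\Phi})$. Every class on $M\setminus\Phi$ is $b(f)$ with $f\in\mathcal O(W_0)$. If $\Phi$ is $\mathcal W$-removable, $f$ extends to a function $F$ on a wedge attached to $M$, and $b(F)$ extends the class. $\square$

For Theorem 3 we need a vanishing lemma.

**Lemma 5.** *Let $K\subset\mathbb C^N$ be compact, and let $\pi:K\to T$ be a continuous map to a compact metric space of dimension at most $k$. If the fibres of $\pi$ are Stein compacts, then $H^j_K=0$ for $j<N-k$.*

*Proof.* By $(*)$, it suffices to find, for each neighbourhood $\Omega$ of $K$, an *adapted* neighbourhood $\Omega'$. This means that closed forms of degree $j<N-k$ with compact support in $\Omega'$ have primitives with compact support in $\Omega$. We argue by induction on $k$. The case $k=-1$, where $K$ is empty, is trivial.

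Cover $T$ by finitely many open sets $T_i$ such that $\dim\partial T_i\le k-1$ and $K_i=\pi^{-1}(\overline{T_i})$ lies in a pseudoconvex open set $O_i\subset\Omega$. Put $K'=\pi^{-1}(\bigcup\partial T_i)$. The induction hypothesis gives a neighbourhood $\Omega''$ of $K'$ adapted to $\Omega$, and neighbourhoods $O_i'$ of $K_i\cap K'$ adapted to $O_i\cap\Omega''$.

Take cut-off functions $\lambda_i$ equal to $1$ near $K_i$, and put $\chi_i=\lambda_i\prod_{l<i}(1-\lambda_l)$. If the $\lambda_i$ are supported close enough to the $K_i$, then $\operatorname{supp}\chi_i\subset O_i$ and $K\cap\operatorname{supp}d\chi_i\subset O_i'$. Choose $\Omega'$ so that $\sum\chi_i=1$ on $\Omega'$ and $\Omega'\cap\operatorname{supp}d\chi_i\subset O_i'$.

Let $\varphi$ be closed, of degree $j<N-k$, with compact support in $\Omega'$. Since $j+1<N-(k-1)$, we have $\bar\partial\chi_i\wedge\varphi=\bar\partial\xi_i$ with $\xi_i$ compactly supported in $O_i\cap\Omega''$. Then
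$$\varphi=\sum_i(\chi_i\varphi-\xi_i)+\sum_i\xi_i.$$
Each term of the first sum is closed, of degree less than $N$, with compact support in the pseudoconvex set $O_i$. By Serre duality it has a compactly supported primitive there. The second sum is closed and supported in $\Omega''$, so it has a primitive compactly supported in $\Omega$. $\square$

*Proof of Theorem 3.* Since $N-(m-2)=n+2$, Lemma 5 gives $H^{n+1}_K=0$ in case (ii), which contains (i).

In case (iii), $\Phi$ has a basis of relatively compact open subsets $V$ whose boundaries in $\Phi$ have dimension at most $m-3$. Apply Lemma 5 to the identity maps of $\overline V$ and $\partial V$. By (3), $H^j_V=0$ for $j\le n+1$. So the local cohomology sheaves along $\Phi$ vanish in these degrees, and $H^{n+1}_\Phi=0$. In all three cases Theorem 1 applies.

For optimality, let $T\subset\mathbb R^{N-1}$ be a smoothly embedded $(m-1)$-sphere contained in no affine hyperplane. Put
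$$M_0=\{\zeta'\in(\mathbb C^*)^{N-1}:(\log|\zeta_1|,\dots,\log|\zeta_{N-1}|)\in T\},\qquad M=M_0\times\mathbb C .$$
Then $M$ is generic, of CR dimension $m$ and codimension $n$. It is globally minimal, because $T$ is connected and its tangent spaces span $\mathbb R^{N-1}$. The compact set $K=M_0\times\{0\}$ fibres over $T$ by totally real tori, which are Stein compacts. The function $1/\zeta_N$ is holomorphic on the part of the tubular neighbourhood over $M\setminus K$. Every wedge attached to $M$ meets $\{\zeta_N=0\}$, so $K$ is not $\mathcal W$-removable. $\square$

*Proof of Theorem 4.* Here $n+1=N$, and $H^N_K=\mathcal O(K)'$ by (A). Suppose that a class is killed by (1), and let $g$ be holomorphic in a neighbourhood $\Omega$ of $M$. Represent the class by a pair $(\varphi,\sigma)$ supported in a compact subset of $\Omega$. By (4) and the compactness of $M$, $\varphi$ has a primitive with compact support in $\Omega$. Hence $\int\varphi\wedge g\,d\zeta=0$. By density the class is zero, and Theorem 1 applies. For polynomially convex $K$, the density is the Oka–Weil theorem. $\square$

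*Proof of Theorem 5.* The manifold $M$ is connected and minimal at every point, so both directions of Theorem 1 apply. It remains to show that $H^{n+1}_M=0$. For locally closed $Z$, (3) gives the exact sequence
$$H^{k-1}_{D_j\times Z}\to H^k_{\partial D_j\times Z}\to H^k_{\overline{D_j}\times Z}.$$
Apply it to each factor in turn, and use (A) for the resulting products of open and closed domains. We find that $H^k_M=0$ unless $k=k_1+\dots+k_n$ with $k_j\in\{1,N_j\}$. Such a sum equals $n$ or is at least $n+2$. $\square$
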